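\documentclass{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Remark on Notation}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
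\newcommand{\X}{\mathscr{X}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\hw}{\widehat{\mathsf{w}}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Sharp rates in set-valued propagation of chaos]{Sharp Rates in Set-Valued Propagation of Chaos for controlled path-dependent McKean--Vlasov SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the speed of set-valued propagation of chaos for controlled path-dependent mean field SPDEs with Lipschitz coefficients. The semigroup is arbitrary, the volatility may be controlled and degenerate, and no convexity is assumed. In the presence of noise and under a moment condition, the Hausdorff \(p\)-Wasserstein distance between the \(n\)-particle and the mean field model lies, up to a constant, between the worst-case quantization errors of the mean field laws with \(n\) and with \(n/(\log n)^p\) points. The factor \((\log n)^p\) is optimal. We also give a necessary and sufficient condition for convergence, and we extend the convergence theorem of Criens and Ritter to general semigroups and to the endpoint Wasserstein order. The exact rate is \((\log n)^{-1/2}\) in finite dimensions and \((\log n)^{-1/6}\) for the stochastic heat equation.
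\end{abstract}

\maketitle

\section{Introduction}

Mean field control is meant to describe a large cooperating population, and one would like to know how accurate this description is. We study the question for controlled path-dependent McKean--Vlasov stochastic partial differential equations (SPDEs)
\begin{align}\label{eq: MV}
dX_t = AX_t\,dt + b(\xi_t,t,X,P^X_t)\,dt + \sigma(\xi_t,t,X,P^X_t)\,dW_t,\qquad X_0\sim\nu,
\end{align}
where \(A\) generates a strongly continuous semigroup on a Hilbert space and \(P^X_t=\Law(X_{\cdot\wedge t})\). The corresponding population of size \(n\) evolves according to
\begin{align}\label{eq: particles}
dX^k_t = AX^k_t\,dt + b(\xi^k_t,t,X^k,\X_n(X_{\cdot\wedge t}))\,dt + \sigma(\xi^k_t,t,X^k,\X_n(X_{\cdot\wedge t}))\,dW^k_t ,
\end{align}
with empirical measure \(\X_n(X)=\frac1n\sum_{k=1}^n\delta_{X^k}\), independent noises and independent initial values of law \(\nu\). Each control \(\xi^k\) may use the past of the whole population. Hence, \(\X_n(X)\) need not concentrate, and the objects to compare are two sets: the set \(\cU^n(\nu)\) of all attainable laws of \(\X_n(X)\), and the set \(\cU^0(\nu)\) of all distributions on the laws attainable in \eqref{eq: MV}.

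Criens and Ritter \cite[Theorem~2.10]{CR} proved that \(\cU^n(\nu)\to\cU^0(\nu)\) in the Hausdorff sense, a property called \emph{set-valued propagation of chaos}. Besides Lipschitz and growth conditions in the \(p\)-Wasserstein metric, they assume a compact action space, joint continuity, a convexity condition, and either a compact semigroup or a diagonal structure with respect to a Riesz basis. Their convergence holds in Wasserstein metrics of order \(q<p\), and it comes without a rate.

Our main estimate keeps only the Lipschitz and growth conditions. Let \(\h_n\) be the Hausdorff distance of order \(p\) between the two sets. Let \(\e_N\) be the worst error, over all laws attainable in \eqref{eq: MV}, of the best approximation by a measure with \(N\) atoms. If \(\nu\) has a moment of order greater than \(2p\), we prove that
\begin{align}\label{eq: intro}
\e_n\le \h_n\le C\Big(\e_N+\Big(\frac Nn\Big)^{1/(2p)}\Big),\qquad 1\le N\le n .
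\end{align}
Unless the noise vanishes identically, this gives
\[
\e_n\le\h_n\le C\,\e_{\lceil n/(\log n)^p\rceil}.
\]
Thus, \(\h_n\) has the exact order \(\e_n\) whenever the latter decays with some regularity. It is tempting to conjecture that \(\h_n\asymp\e_n\) always holds. We show that this is false: the factor \((\log n)^p\) cannot be replaced by any sequence of smaller order.

The estimate has qualitative and quantitative consequences. First, set-valued propagation of chaos holds if and only if \(\e_N\to0\). We verify this under one tail condition on the coefficients, which contains both alternatives of \cite{CR} and places no restriction on the semigroup. Second, we compute the order of \(\h_n\) for equations with polynomially growing spectrum. It is \((\log n)^{-1/2}\) in finite dimensions, for instance for the interacting \(G\)-Brownian motions of \cite[Section~3]{CR}, and \((\log n)^{-1/6}\) for the heat equation with space-time white noise. The same rates hold, and are attained, for value functions with Lipschitz payoffs.

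Let us place these results in the literature. Qualitative limit theorems were proved by Lacker \cite{Lacker} and Djete, Possama\"i and Tan \cite{DPT} in finite dimensions, and in \cite{Criens,CR,FGSW} in infinite dimensions. The set-valued formulation is due to Criens \cite{Criens}. For value functions of finite dimensional Markovian problems, algebraic rates were obtained in \cite{CDJS,CDJM,DDJ}, and Munoz \cite{Munoz} found the optimal exponents for additive nondegenerate noise. For path-dependent problems in which the particles have full information, the closest result known to us is due to Lauri\`ere and Talbi \cite{LT}. In finite dimensions, with uncontrolled volatility and under a convexity condition, they bound the difference of the values by \(C(\log\log n/\log n)^{1/4}\). At the price of higher moments of the initial data, we obtain the sharp order \((\log n)^{-1/2}\), also for controlled volatility. For finite dimensional systems without control, the upper bound \((\log n)^{-1/2}\) on path space was proved by He and Yuan \cite{HY}. Gaussian samples were treated earlier in \cite{BLG}.

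The difficult half of \eqref{eq: intro} is to show that the empirical measure of an arbitrarily controlled system is close to \emph{some} mean field law. We condition the system on the cells of a finite partition of the probability space. If there are \(e^{o(n)}\) cells, the noise of a randomly tagged particle acquires only a small drift. Its conditional law is then closer to a mean field law than to the empirical measure, by a fixed factor and up to a small error. We quantize that mean field law and record how many particles are assigned to each of its \(N\) points. This refines the partition and halves the conditional fluctuation of the empirical measure, again up to a small error. About \(\log(n/N)\) rounds give the result.

Several ingredients are classical. The drift is that of F\"ollmer \cite{Follmer}, and we construct it as in \cite{Leonard}. Its use for coupling diffusions follows \cite{DGW}. That conditioning on an event of subexponential cost hardly affects a typical coordinate goes back to Csisz\'ar \cite{Csiszar}, and low-entropy decompositions are familiar from the study of Gibbs measures \cite{Austin,Eldan}. The easier half of \eqref{eq: intro} uses the synchronous coupling \cite{Sznitman}, as in \cite{CR}. To our knowledge, the refinement scheme is new.

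Section~\ref{sec: main} contains the setting, the main theorem and two counterexamples. Explicit rates are derived in Section~\ref{sec: rates}, and the main theorem is proved in Section~\ref{sec: pf}. The appendix provides quantization estimates for a single SPDE.

\begin{notation}
The letters \(C\) and \(c\) stand for positive constants whose values vary. They never depend on \(n\), \(N\) or the controls. We write \(a_n\asymp b_n\) if \(c\,b_n\le a_n\le C\,b_n\).
\end{notation}

\section{Quantitative Propagation of Chaos for controlled SPDEs}\label{sec: main}

Let \(H\) and \(U\) be separable Hilbert spaces, let \(F\) be a nonempty Polish space of actions, and let \(T>0\). We write \(L(U,H)\) and \(L_2(U,H)\) for the bounded and the Hilbert--Schmidt operators. Set \(\Omega:=C([0,T];H)\) and \(\|\omega\|_t:=\sup_{s\le t}\|\omega(s)\|_H\). For a separable Banach space \(E\) and \(q\ge1\), let \(\cP^q(E)\) be the set of Borel probability measures \(\mu\) with \(\|\mu\|_q:=(\int\|x\|^q\,\mu(dx))^{1/q}<\infty\), equipped with the Wasserstein metric \(\w_q\). The \(q\)-Wasserstein metric over \((\cP^q(\Omega),\w_q)\) is called \(\hw_q\). The image of \(\mu\in\cP^q(\Omega)\) under \(\omega\mapsto\omega(\cdot\wedge t)\) is called \(\mu_t\).

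Let \(A\) generate a strongly continuous semigroup \((S_t)_{t\ge0}\) on \(H\). As in \cite{CR}, we fix \(\alpha\in(0,\frac12)\), \(p>1/\alpha\) and a Borel function \(\varkappa\colon[0,T]\to[0,\infty]\) with
\begin{align}\label{eq: kappa}
\int_0^T s^{-2\alpha}\varkappa(s)^2\,ds<\infty .
\end{align}
In particular, \(p>2\). The coefficients \(b\) and \(\sigma\) are defined on \(F\times[0,T]\times\Omega\times\cP^p(\Omega)\) and take values in \(H\) and \(L(U,H)\), respectively. The maps \(b\) and \(\sigma u\), \(u\in U\), are assumed to be Borel. We abbreviate \(\ell_t(\omega,\mu):=1+\|\omega\|_t+\|\mu\|_p\).

\begin{condition}\label{cond: Lip}
There is a constant \(\mathsf L\) such that, for all \(s\in(0,T]\) and all arguments,
\begin{align*}
\|b(f,t,\omega,\mu)\|_H+\|\sigma(f,t,\omega,\mu)\|_{L(U,H)}&\le \mathsf L\,\ell_t(\omega,\mu),\\
\|S_s\sigma(f,t,\omega,\mu)\|_{L_2(U,H)}&\le\varkappa(s)\,\ell_t(\omega,\mu),\\
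\|b(f,t,\omega,\mu)-b(f,t,\omega',\mu')\|_H&\le \mathsf L\big(\|\omega-\omega'\|_t+\w_p(\mu,\mu')\big),\\
\|S_s(\sigma(f,t,\omega,\mu)-\sigma(f,t,\omega',\mu'))\|_{L_2(U,H)}&\le\varkappa(s)\big(\|\omega-\omega'\|_t+\w_p(\mu,\mu')\big).
\end{align*}
\end{condition}

These are Conditions~2.1~(ii) and 2.7 of \cite{CR}. They are in force throughout the paper. The next condition is used only where it is mentioned.

\begin{condition}\label{cond: tail}
There is a bounded sequence \((\sP_d)_{d\ge1}\) of finite rank operators on \(H\) such that, for all \(s\in(0,T]\) and all \((t,\omega,\mu)\), the quantity
\[
g_d(s,t,\omega,\mu):=\sup_{f\in F}\Big(\|(\Id-\sP_d)S_sb(f,t,\omega,\mu)\|_H+\|(\Id-\sP_d)S_s\sigma(f,t,\omega,\mu)\|_{L_2(U,H)}\Big)
\]
tends to zero as \(d\to\infty\).
\end{condition}

\begin{remark}\label{rem: tail}
Condition~\ref{cond: tail} holds in each of the following cases. In (i) and (ii), let \(\sP_d\) be finite rank orthogonal projections that increase to the identity.
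\begin{enumerate}[label=\textup{(\roman*)}]
\item The semigroup is arbitrary, \(F\) is compact, and \(f\mapsto b(f,t,\omega,\mu)\in H\) and \(f\mapsto S_s\sigma(f,t,\omega,\mu)\in L_2(U,H)\), \(s>0\), are continuous. Indeed, \(\Id-\sP_d\to0\) uniformly on compact subsets of \(H\) and of \(L_2(U,H)\).
\item The semigroup is compact (\cite[Condition~2.2]{CR}). Choose \(s'\in(0,s)\) with \(\varkappa(s')<\infty\) and use that \((\Id-\sP_d)S_{s-s'}\to0\) in operator norm.
\item There is a Riesz basis \((e_k)\) with \(S_t^*e_k=e^{-\lambda_kt}e_k\), \(\lambda_k>0\), and \(\langle b,e_k\rangle_H^2+\|\sigma^*e_k\|_U^2\le\mathsf c_k^2\ell_t^2\), where \(\sum_k\mathsf c_k^2\lambda_k^{-\varrho}<\infty\) for some \(\varrho>0\). This covers \cite[Condition~2.5]{CR}. With the dual basis \((e_k^*)\) and \(\sP_dx:=\sum_{k\le d}\langle x,e_k\rangle_He_k^*\), we get \(g_d^2\le C\ell_t^2\sum_{k>d}\mathsf c_k^2e^{-2\lambda_ks}\to0\).
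\end{enumerate}
\end{remark}

We work with weak controls. Solutions are understood in the mild sense. They are continuous and adapted, and their supremum norm is \(p\)-integrable. Every control has a unique solution, see Lemma~\ref{lem: basic}.

\begin{definition}
Let \(\nu\in\cP^p(H)\). An \emph{\(n\)-particle control} consists of a stochastic basis \((\Sigma,\cG,(\cG_t),\bP)\) with the usual conditions, a cylindrical \((\cG_t)\)-Brownian motion \((W^1,\dots,W^n)\) over \(U^n\), independent \(\cG_0\)-measurable initial values \(X^1_0,\dots,X^n_0\) of law \(\nu\), and predictable \(F\)-valued processes \(\xi^1,\dots,\xi^n\). The set of laws of the corresponding solutions to \eqref{eq: particles} is \(\cA^n(\nu)\). The set of laws of the solutions to \eqref{eq: MV}, driven by such data with \(n=1\), is \(\cA^0(\nu)\).
\end{definition}

With the closure taken in \(\cP^p(\Omega)\), we set
\[
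\cU^n(\nu):=\big\{P\circ\X_n^{-1}\colon P\in\cA^n(\nu)\big\},\qquad
\cU^0(\nu):=\big\{Q\in\cP^p(\cP^p(\Omega))\colon Q\big(\overline{\cA^0(\nu)}\big)=1\big\}.
\]
For \(q\in[1,p]\), their Hausdorff distance is
\[
\h_{n,q}(\nu):=\max\Big\{\sup_{Q\in\cU^n(\nu)}\hw_q(Q,\cU^0(\nu)),\ \sup_{Q\in\cU^0(\nu)}\hw_q(Q,\cU^n(\nu))\Big\}.
\]
It increases in \(q\), and we write \(\h_n:=\h_{n,p}\). The \emph{quantization error} of \(P\in\cP^q(E)\) is
\[
\q_{N,q}(P):=\inf\Big\{\Big(\int\min_{z\in\Gamma}\|x-z\|^q\,P(dx)\Big)^{1/q}\colon\Gamma\subset E,\ 1\le|\Gamma|\le N\Big\}.
\]
This is the \(\w_q\)-distance from \(P\) to the measures supported on at most \(N\) points. In particular, it is \(1\)-Lipschitz in \(P\) and tends to zero as \(N\to\infty\). We define
\[
\e_N(\nu):=\sup_{P\in\cA^0(\nu)}\q_{N,p}(P).
\]
Finally, the model is called \emph{noisy at \(\nu\)} if \eqref{eq: MV} has at least one controlled solution along which \(\sigma\) does not vanish \((dt\otimes\bP)\)-almost everywhere. Our main result reads as follows.

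\begin{theorem}\label{theo: main}
Suppose that Condition~\ref{cond: Lip} holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let \(r>p\) and \(0<\theta\le\frac1{2p}\) with \(\theta<\frac1p-\frac1r\). There is a constant \(C\) such that, for all \(\nu\in\cP^r(H)\) and \(1\le N\le n\),
\[
\e_n(\nu)\le\h_n(\nu)\le C\Big(\e_N(\nu)+(1+\|\nu\|_r)\Big(\frac Nn\Big)^{\theta}\Big).
\]
\item Let \(\nu\in\cP^r(H)\) for some \(r>2p\), and let the model be noisy at \(\nu\). With constants that depend on \(\nu\), for all \(n\ge3\),
\[
c\,(\log n)^{-1/2}\le\e_n(\nu)\le\h_n(\nu)\le C\,\e_{\lceil n/(\log n)^p\rceil}(\nu).
\]
\item For every compact set \(K\subset\cP^p(H)\),
\[
\lim_{n\to\infty}\sup_{\nu\in K}\h_n(\nu)=0\quad\Longleftrightarrow\quad\lim_{N\to\infty}\e_N(\nu)=0\ \text{ for all }\nu\in K .
\]
The maps \(\nu\mapsto\cU^n(\nu)\), \(n\ge0\), are Lipschitz on \(\cP^p(H)\) for the Hausdorff distance induced by \(\hw_p\), uniformly in \(n\).
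\item If also Condition~\ref{cond: tail} holds, then for every \(\nu\in\cP^p(H)\) and \(n\ge0\) the sets \(\cA^n(\nu)\) and \(\cU^n(\nu)\) are nonempty and relatively compact in the \(p\)-Wasserstein topologies, and \(\cU^0(\nu)\) is compact. Moreover, \(\h_n\to0\) uniformly on compact subsets of \(\cP^p(H)\).
\end{enumerate}
\end{theorem}

\begin{remark}
The sets in \cite{CR} are defined through feedback controls. Under the continuity and convexity assumptions of that paper, weak and feedback controls generate the same laws, and \(\cA^0(\nu)\) is closed, see \cite[Lemmata~4.4--4.6 and the proof of Lemma~4.11]{CR}. Hence, our sets then coincide with theirs. By Remark~\ref{rem: tail}, parts (iii) and (iv) contain \cite[Theorem~2.10~(vii)]{CR} and raise its Wasserstein order from \(q<p\) to \(p\).

Without convexity, our statements concern weak controls only. Further, parts (i)--(iii) of \cite[Theorem~2.10]{CR} also hold for non-Lipschitz coefficients, about which we claim nothing.
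\end{remark}

The first example shows that part (ii) is optimal. By the proof of (ii), it follows that the bound \(\theta\le1/(2p)\) in part (i) is optimal too.

\begin{example}\label{ex: log}
Let \(1\le a_n=o((\log n)^p)\). We construct a noisy model that satisfies Conditions~\ref{cond: Lip} and \ref{cond: tail}, with a compactly supported \(\nu\), such that
\begin{align}\label{eq: ex}
\limsup_{n\to\infty}\frac{\h_n(\nu)}{\e_{\lceil n/a_n\rceil}(\nu)}=\infty .
\end{align}
Let \(H\) have the orthonormal basis \(e_0,e_1,\dots\), let \(F\) be a singleton, \(U=\bR\), \(A=0\), \(b=0\) and \(\sigma(\omega)=\langle\omega(0),e_0\rangle_He_0\). Take
\[
\nu:=\tfrac12\delta_{e_0}+\sum_{j\ge1}2^{-j-1}\operatorname{Unif}(\Gamma_j),\qquad\Gamma_j:=\{\varepsilon_je_k\colon k\in I_j\},
\]
where the \(I_j\) are disjoint sets of \(M_j\) positive integers. A particle that starts at \(e_0\) performs a one-dimensional Brownian motion, and all others stay at rest. Let \(\varepsilon_1:=1\) and, for integers \(n_1<n_2<\dots\) to be chosen recursively,
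\[
N_j:=\lceil n_j/a_{n_j}\rceil,\qquad M_j:=\lfloor2^{-j-2}N_j\rfloor,\qquad\varepsilon_{j+1}:=\min\{\varepsilon_j/2,(\log n_j)^{-1/2}\}.
\]
We take \(n_j\) so large that \(M_j\ge1\), \(N_j\ge\sqrt{n_j}\) and \(1+M_1+\dots+M_j\le N_j/2\). Quantize with the constant paths in \(\{0\}\cup\Gamma_1\cup\dots\cup\Gamma_j\) and with \(\lfloor N_j/2\rfloor\) points for the Brownian motion. By Proposition~\ref{prop: upper}, applied to the latter,
\[
\e_{N_j}(\nu)\le C(\log N_j)^{-1/2}+\varepsilon_{j+1}\le C(\log n_j)^{-1/2}.
\]
Let \(\widehat\nu\) be the empirical measure of \(n_j\) initial values. Each \(x\in\Gamma_j\) has mass \(m=2^{-j-1}/M_j\in[1/n_j,1/4]\), and its distance to every other atom is at least \(\varepsilon_j\). Comparing the second and fourth moments of the binomial law gives \(E[(\widehat\nu(\{x\})-m)^+]\ge c\sqrt{m/n_j}\). Therefore,
\[
\h_{n_j}(\nu)^p\ge E\big[\w_p(\widehat\nu,\nu)^p\big]\ge c\,\varepsilon_j^pM_j\sqrt{m/n_j}\ge c\,\varepsilon_j^p2^{-j}a_{n_j}^{-1/2}.
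\]
As \(\varepsilon_j\) is fixed before \(n_j\), we can choose \(n_j\) so large that the last term exceeds \(j^p(\log n_j)^{-p/2}\). This proves \eqref{eq: ex}.
\end{example}

The second example shows that Condition~\ref{cond: tail} cannot be deleted from part (iv), and that operator norm continuity would not suffice in Remark~\ref{rem: tail}~(i).

\begin{example}
Take \(H=U=\ell^2\), \(A=0\), \(b=0\), \(\nu=\delta_0\),
\[
F:=\Big\{f\in[0,1]^{\bN}\colon f_1\ge f_2\ge\cdots,\ \sum_kf_k\le1\Big\},\qquad\sigma(f):=\operatorname{diag}\big(\sqrt{f_k}\big).
\]
The set \(F\) is compact in the product topology, \(\sigma\) is continuous in operator norm because \(f_k\le1/k\), and \(\sigma\sigma^*(F)\) is convex. Condition~\ref{cond: Lip} holds with \(\varkappa=1\). Use the constant control whose first \(d\) entries equal \(1/d\). Then \(E[\|X_T\|_H^2]=T\), while \(E[\langle X_T,z\rangle_H^2]\le T/d\) for unit vectors \(z\). Hence, the mean squared distance from \(X_T\) to any union of \(N\) lines through the origin is at least \(T(1-N/d)\). Letting \(d\to\infty\) yields \(\h_n(\nu)\ge\e_n(\nu)\ge\sqrt T\) for all \(n\).
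\end{example}

We turn to optimal control. For \(\psi\colon\cP^p(\Omega)\to\bR\) and \(n\ge0\), let \(V^n_\psi(\nu):=\sup_{Q\in\cU^n(\nu)}E^Q[\psi]\).

\begin{corollary}\label{coro: values}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For \(\nu\in\cP^p(H)\), with the supremum over all \(\psi\) that are \(1\)-Lipschitz for \(\w_p\),
\[
\e_n(\nu)\le\sup_\psi|V^n_\psi(\nu)-V^0_\psi(\nu)|\le\h_n(\nu).
\]
\item Assume Condition~\ref{cond: tail}, let \(|\psi(\mu)|\le C(1+\|\mu\|_p^p)\) and let \(\nu^n\to\nu\) in \(\cP^p(H)\). If \(\psi\) is upper semicontinuous, then \(\limsup_nV^n_\psi(\nu^n)\le V^0_\psi(\nu)\). If \(\psi\) is lower semicontinuous, then \(\liminf_nV^n_\psi(\nu^n)\ge V^0_\psi(\nu)\). If \(\psi\) is continuous, then \(V^0_\psi\) is continuous and \(V^n_\psi\to V^0_\psi\) uniformly on compact sets.
\end{enumerate}
\end{corollary}

\begin{proof}
(i). The upper bound follows from \(|E^Q[\psi]-E^{Q'}[\psi]|\le\hw_p(Q,Q')\). For \(P\in\cA^0(\nu)\) and \(\psi=-\w_p(\cdot,P)\), we have \(V^0_\psi(\nu)=0\) and \(V^n_\psi(\nu)\le-\q_{n,p}(P)\).

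(ii). By Theorem~\ref{theo: main}~(iii) and (iv), \(\cU^n(\nu^n)\) converges in Hausdorff distance to the compact set \(\cU^0(\nu)\). Thus, every sequence \(Q^n\in\cU^n(\nu^n)\) is relatively compact with accumulation points in \(\cU^0(\nu)\), and every element of \(\cU^0(\nu)\) is the limit of such a sequence. The portmanteau theorem, applied to \(\psi\mp C(1+\|\cdot\|_p^p)\), shows that \(Q\mapsto E^Q[\psi]\) inherits the semicontinuity of \(\psi\). This gives the first two claims. The same argument applies to \(\cU^0(\nu^n)\). Hence, for continuous \(\psi\), both \(V^n_\psi(\nu^n)\) and \(V^0_\psi(\nu^n)\) tend to \(V^0_\psi(\nu)\), which gives the last claim.
\end{proof}

\section{Exact Rates for \(G\)-Brownian motion and parabolic SPDEs}\label{sec: rates}

We now evaluate the bounds of Theorem~\ref{theo: main} under a polynomial version of \cite[Condition~2.5]{CR}.

\begin{condition}\label{cond: poly}
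There are a finite or infinite Riesz basis \((e_k)_{k\ge1}\) of \(H\), numbers \(\lambda_k\ge0\), and \(a,\gamma\ge0\) with \(a+2\gamma>1\) and \(\gamma\ne1\), such that \(S_t^*e_k=e^{-\lambda_kt}e_k\), \(1+\lambda_k\asymp k^a\) and
\[
|\langle b(f,t,\omega,\mu),e_k\rangle_H|+\|\sigma^*(f,t,\omega,\mu)e_k\|_U\le Ck^{-\gamma}\ell_t(\omega,\mu).
\]
\end{condition}

The relevant exponent is
\[
\chi:=\min\Big\{\frac12,\ \frac{a+2\gamma-1}{2(a+1)}\Big\}.
\]
It equals \(\frac12\) when \(\gamma>1\), and it is smaller when \(\gamma<1\). In the latter case, the lower bound needs noise in all modes for one action \(f_0\in F\). Precisely, for all \((t,\omega,\mu)\), all \(k\) and all finite sequences \((y_k)\), we ask that
\begin{align}\label{eq: nondeg}
\|\sigma^*(f_0,t,\omega,\mu)e_k\|_U\ge ck^{-\gamma},\quad
\Big\|\sigma^*(f_0,t,\omega,\mu)\sum_kk^\gamma y_ke_k\Big\|^2_U\le C\ell_t(\omega,\mu)^2\sum_ky_k^2 .
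\end{align}

\begin{theorem}\label{theo: rates}
Assume Conditions~\ref{cond: Lip} and \ref{cond: poly}. Let \(r=\max\{2p,4/\chi\}\), and let \(\nu\in\cP^r(H)\) satisfy \(\q_{N,p}(\nu)=O((\log N)^{-\chi})\). Then \(\h_n(\nu)\le C(\log n)^{-\chi}\) for \(n\ge2\).

Suppose in addition that either \(\gamma>1\) and the model is noisy at \(\nu\), or \(\gamma<1\) and \eqref{eq: nondeg} holds. Then
\[
\h_{n,q}(\nu)\asymp(\log n)^{-\chi}\quad\text{for every }q\in[1,p],
\]
and there is a \(\w_1\)-Lipschitz payoff \(\psi\), independent of \(n\), with \(V^0_\psi(\nu)-V^n_\psi(\nu)\asymp(\log n)^{-\chi}\).
\end{theorem}

The assumption on \(\q_{N,p}(\nu)\) holds whenever \(\nu\in\cP^r(H)\) is carried by a finite dimensional subspace, because a grid on a large ball then gives polynomial decay.

\begin{proof}
\emph{Step 1: Upper bound.} Quantize \(SX_0\) and \(X-SX_0\) separately with \(N\) points each. By Proposition~\ref{prop: upper},
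\[
\e_{N^2}(\nu)\le C\q_{N,p}(\nu)+C(\log N)^{-\chi}\le C(\log N)^{-\chi}.
\]
Now apply Theorem~\ref{theo: main}~(i) with \(\lceil\sqrt n\rceil\) points and any admissible \(\theta\).

\smallskip
\emph{Step 2: Lower bound.} It suffices to find \(P\in\cA^0(\nu)\) with \(\q_{n,1}(P)\ge c(\log n)^{-\chi}\). Indeed, \(\hw_1(\delta_P,\cU^n(\nu))\ge\q_{n,1}(P)\), and we can take \(\psi=-\w_1(\cdot,P)\) as in Corollary~\ref{coro: values}. For \(\gamma>1\), Corollary~\ref{coro: noisy} provides such a \(P\).

For \(\gamma<1\), let \(P\) correspond to the constant control \(f_0\). We apply Proposition~\ref{prop: lower} with
\[
Yy:=\sum_{k\le d}k^\gamma y_ke_k,\qquad m:=\max\{m_0,\lceil d^a\rceil\}.
\]
For \(k\le d\) and \(0\le s\le Td^{-a}\), we have \(c\le e^{-\lambda_ks}\le1\). Hence, Condition~\ref{cond: poly} and \eqref{eq: nondeg} give \eqref{eq: lower hyp} with constants independent of \(d\) and \(m_0\). As \(\|Y\|\le Cd^\gamma\), we obtain
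\[
\q_{n,1}(P)\ge c\,d^{\,(1-a-2\gamma)/2}=c\,d^{-\chi(1+a)}\quad\text{whenever }\log(2n)\le c\,d^{\,1+a}.
\]
The smallest such \(d\) yields the claim.
\end{proof}

\begin{example}
(i) Let \(\dim H<\infty\). After moving \(A\) into the drift, Condition~\ref{cond: poly} holds with \(a=0\) and \(\gamma=2\). Thus, for \(\nu\in\cP^{\max\{2p,8\}}(H)\), every noisy model has the exact rate \((\log n)^{-1/2}\). This includes the \(G\)-Brownian motion with drift interaction from \cite[Section~3]{CR}, where \(H=\bR\), \(F=[a_*,a^*]\), \(\sigma=\sqrt f\) and \(b=\int h(\omega(t))\,\mu(d\omega)\) for a bounded Lipschitz function \(h\).

\smallskip\noindent
(ii) Let \(H=U=L^2(0,1)\), let \(A\) be the Dirichlet Laplacian, let \(p>4\), and let \(b\) be as in Condition~\ref{cond: Lip}. Let \(\sigma(f,t,\omega,\mu)\) be multiplication by \(x\mapsto g(f,\omega(t)(x),\mu)\), where \(g\) is bounded, Borel, and Lipschitz in its last two arguments uniformly in \(f\). The eigenfunctions \(e_k=\sqrt2\sin(k\pi\,\cdot)\) are uniformly bounded and \(\sum_ke^{-2\pi^2k^2s}\le Cs^{-1/2}\). Hence, Condition~\ref{cond: Lip} holds with \(\varkappa(s)=Cs^{-1/4}\) and \(\alpha\in(1/p,1/4)\), and Condition~\ref{cond: poly} holds with \(a=2\) and \(\gamma=0\). If \(\inf|g(f_0,\cdot,\cdot)|>0\) for one action \(f_0\), then \(\h_{n,q}(\delta_x)\asymp(\log n)^{-1/6}\) for all \(x\in H\) and \(q\in[1,p]\).
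\end{example}

\section{Proof of Theorem \ref{theo: main}}\label{sec: pf}

The first four subsections prepare the tools. The parts of the theorem are then proved in order. In Sections~\ref{sec: weighted}--\ref{sec: pf i}, constants do not depend on \(\nu\).

\subsection{Estimates in a Weighted Norm}\label{sec: weighted}
For \(\beta\ge0\), set \(\|\omega\|_{(\beta)}:=\sup_{t\le T}e^{-\beta t}\|\omega(t)\|_H\).

\begin{lemma}\label{lem: conv}
For each \(r\ge p\) there are finite constants \(\varepsilon_r(\beta)\), tending to zero as \(\beta\to\infty\), with the following property. Let \(\mathfrak b\) and \(\mathfrak s\) be predictable, with \(\|\mathfrak b_s\|_H\le\mathsf L\phi_s\) and \(\|S_u\mathfrak s_s\|_{L_2(U,H)}\le\varkappa(u)\phi_s\) for a process \(\phi\) that is bounded in \(L^r\). Then
\[
I_t:=\int_0^tS_{t-s}\mathfrak b_s\,ds+\int_0^tS_{t-s}\mathfrak s_s\,dW_s
\]
has a continuous version, and \(E[\|I\|_{(\beta)}^r]^{1/r}\le\varepsilon_r(\beta)\sup_{s\le T}e^{-\beta s}\|\phi_s\|_{L^r}\).
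\end{lemma}

\begin{proof}
The factorization formula \cite[Section~5.3]{DZ} states that \(I=RV\), where
\begin{equation}\label{eq: fact}
\begin{split}
Rv(t)&:=\frac{\sin(\pi\alpha)}{\pi}\int_0^t(t-s)^{\alpha-1}S_{t-s}v(s)\,ds,\\
V_t&:=\int_0^t(t-s)^{-\alpha}S_{t-s}\mathfrak b_s\,ds+\int_0^t(t-s)^{-\alpha}S_{t-s}\mathfrak s_s\,dW_s .
\end{split}
\end{equation}
As \(\alpha>1/r\), the operator \(R\) maps \(L^r([0,T];H)\) into \(\Omega\). H\"older's inequality gives \(\|Rv\|_{(\beta)}^r\le C\int_0^Te^{-r\beta t}\|v(t)\|_H^r\,dt\), with \(C\) independent of \(\beta\). By the inequalities of Burkholder, Minkowski and Cauchy--Schwarz,
\[
e^{-\beta t}\|V_t\|_{L^r}\le C\Big(\int_0^Te^{-2\beta u}u^{-2\alpha}(1+\varkappa(u)^2)\,du\Big)^{1/2}\sup_{s\le T}e^{-\beta s}\|\phi_s\|_{L^r}.
\]
By \eqref{eq: kappa}, the integral is finite and vanishes as \(\beta\to\infty\).
\end{proof}

Fix \(\beta\) with \(\varepsilon_p(\beta)\le1/6\). Write \(\|\cdot\|_*:=\|\cdot\|_{(\beta)}\), and let \(\dd\) be the \(p\)-Wasserstein metric for this norm. Then \(\dd\le\w_p\le e^{\beta T}\dd\), and
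\begin{align}\label{eq: stop}
\|\omega\|_s\le e^{\beta s}\|\omega\|_*,\qquad\w_p(\mu_s,\mu_s')\le e^{\beta s}\dd(\mu,\mu').
\end{align}
For an \(\Omega\)-valued random variable \(Z\), put \(\|Z\|_{L^r}:=E[\|Z\|_*^r]^{1/r}\). Let \(\xi\) be predictable, let \(X\) be continuous and adapted, and let \(\mu\) be a random element of \(\cP^p(\Omega)\) such that \((\mu_t)\) is adapted. We define
\[
\cI(\xi,X,\mu,W)_t:=\int_0^tS_{t-s}b(\xi_s,s,X,\mu_s)\,ds+\int_0^tS_{t-s}\sigma(\xi_s,s,X,\mu_s)\,dW_s .
\]
For arguments with the respective moments, Lemma~\ref{lem: conv}, Condition~\ref{cond: Lip} and \eqref{eq: stop} yield
\begin{align}
\|\cI(\xi,X,\mu,W)-\cI(\xi,X',\mu',W)\|_{L^p}&\le\tfrac16\big(\|X-X'\|_{L^p}+\|\dd(\mu,\mu')\|_{L^p}\big),\label{eq: contraction}\\
\|\cI(\xi,X,\mu,W)\|_{L^r}&\le C\,\|\ell_T(X,\mu)\|_{L^r}.\label{eq: growth}
\end{align}
The constants do not depend on the stochastic basis.

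\begin{lemma}\label{lem: basic}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every control, \eqref{eq: MV} and \eqref{eq: particles} have unique solutions. If \(\nu\in\cP^r(H)\) with \(r\ge p\), then \(\|X\|_{L^r}\) in \eqref{eq: MV} and \((\frac1n\sum_k\|X^k\|_{L^r}^r)^{1/r}\) in \eqref{eq: particles} are at most \(C(1+\|\nu\|_r)\).
\item The sets \(\cA^0(\nu)\), \(\cU^0(\nu)\), \(\cU^n(\nu)\) (in Hausdorff distance) and the numbers \(\e_N(\nu)\), \(\h_n(\nu)\) are Lipschitz functions of \(\nu\in\cP^p(H)\), uniformly in \(n\) and \(N\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i). By \eqref{eq: contraction}, the Picard map \(X\mapsto SX_0+\cI(\xi,X,\Law(X),W)\) is a \(\frac13\)-contraction on the continuous adapted processes in \(L^p\). Since
\begin{align}\label{eq: emp}
\dd(\X_n(X),\X_n(Y))^p\le\frac1n\sum_{k=1}^n\|X^k-Y^k\|_*^p,
\end{align}
the Picard map of \eqref{eq: particles} is a \(\frac13\)-contraction for the norm \((\frac1n\sum_k\|X^k\|_{L^p}^p)^{1/p}\). With a weight \(\beta'\) such that \(\varepsilon_r(\beta')\le1/6\), both statements hold in \(L^r\) too. The norm of the fixed point is at most \(3/2\) times the norm of the image of zero, which gives the moment bounds.

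(ii). Take a control with initial law \(\nu\), and add independent uniform variables to \(\cG_0\). We can then choose \(\cG_0\)-measurable \(Y_0^k\) such that the pairs \((X_0^k,Y_0^k)\) are independent optimal couplings of \(\nu\) and \(\nu'\). By the contraction property, the solutions with the same controls and noises are within distance \(C\w_p(\nu,\nu')\) in the above norms. This proves the claim for \(\cA^0\) and \(\cU^n\). The finitely supported measures on \(\cA^0(\nu)\) are dense in \(\cU^0(\nu)\), and moving their atoms gives the claim for \(\cU^0\). The claims for \(\e_N\) and \(\h_n\) follow.
\end{proof}

Until the end of Section~\ref{sec: pf i}, we fix \(r,\theta,\nu,N,n\) as in Theorem~\ref{theo: main}~(i) and set
\[
\Delta:=\e_N(\nu)+(1+\|\nu\|_r)(N/n)^\theta .
\]

\subsection{Approximation of Mean Field Laws by Particles}
Estimates of the following type are well known, see \cite{Boed,BLG,HY}.

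\begin{lemma}\label{lem: iid}
Let \(E\) be a separable Banach space, and let \(\widehat P\) be the empirical measure of \(n\) independent samples whose laws have the average \(P\in\cP^r(E)\). Then
\[
\|\w_p(\widehat P,P)\|_{L^p}\le2\q_{N,p}(P)+C\|P\|_r(N/n)^\theta .
\]
\end{lemma}

\begin{proof}
Take \(\Gamma\subset E\) with \(|\Gamma|\le N\), and let \(\pi\) be a Borel nearest point map onto \(\Gamma\cup\{0\}\). Then \(\|\pi(x)\|\le2\|x\|\). Replacing \(P\) and \(\widehat P\) by their images under \(\pi\) costs at most \(2(\int\min_{z\in\Gamma}\|x-z\|^p\,P(dx))^{1/p}\) in \(L^p\). Let \(m_z\) and \(\widehat m_z\) be the masses of the two images at \(z\). Leaving the common mass in place shows that
\[
\w_p(\widehat P\circ\pi^{-1},P\circ\pi^{-1})^p\le2^{p-1}\sum_z\|z\|^p|\widehat m_z-m_z| .
\]
With \(\vartheta:=p\theta\le\frac12\), we have \(E[|\widehat m_z-m_z|]\le\min\{2m_z,\sqrt{m_z/n}\}\le2m_z^{1-\vartheta}n^{-\vartheta}\). As \(p/(1-\vartheta)\le r\), H\"older's inequality gives
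\[
\sum_z\|z\|^pm_z^{1-\vartheta}\le(N+1)^\vartheta\Big(\sum_z\|z\|^{p/(1-\vartheta)}m_z\Big)^{1-\vartheta}\le(2N)^\vartheta\,2^p\|P\|_r^p .
\]
It remains to take the infimum over \(\Gamma\).
\end{proof}

\begin{lemma}\label{lem: easy}
Every \(Q\in\cU^0(\nu)\) satisfies \(\hw_p(Q,\cU^n(\nu))\le C\Delta\).
\end{lemma}

\begin{proof}
The set \(\cU^n(\nu)\) is convex, because one can choose among finitely many stochastic bases by an independent draw at time zero. Further, \(\hw_p^p\) is jointly convex, and finitely supported measures on \(\cA^0(\nu)\) are dense in \(\cU^0(\nu)\). Thus, we may assume that \(Q=\delta_P\) with \(P\in\cA^0(\nu)\).

On a product basis, take \(n\) independent copies \((Y^k,\xi^k,W^k)\) of a controlled solution with law \(P\). Let \(X\) solve \eqref{eq: particles} with the same initial values, controls and noises. By \eqref{eq: contraction} and \eqref{eq: emp}, the number \(D:=(\frac1n\sum_k\|X^k-Y^k\|_{L^p}^p)^{1/p}\) satisfies
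\[
D\le\tfrac16\big(2D+\|\dd(\X_n(Y),P)\|_{L^p}\big).
\]
Hence, \(\|\dd(\X_n(X),P)\|_{L^p}\le\frac54\|\dd(\X_n(Y),P)\|_{L^p}\le C\Delta\) by Lemmata~\ref{lem: basic} and \ref{lem: iid}.
\end{proof}

\subsection{Conditioning the Particle System}
For an event \(G\) of positive probability, write \(\bP_G:=\bP(\,\cdot\mid G)\), with expectation \(E_G\). The next lemma is a special case of Girsanov's theorem under finite entropy \cite{Follmer,Leonard}. We include the short argument from \cite{Leonard}, since our noise is cylindrical.

\begin{lemma}\label{lem: drift}
Let \(W\) be a cylindrical \((\cG_t)\)-Brownian motion over a separable Hilbert space \(\mathcal V\), and let \(\bP(G)>0\). There is a predictable \(\mathcal V\)-valued process \(u\) with
\[
E_G\Big[\int_0^T\|u_t\|_{\mathcal V}^2\,dt\Big]\le2\log\frac1{\bP(G)}
\]
such that \(B:=W-\int_0^\cdot u_t\,dt\) is a cylindrical \((\cG_t)\)-Brownian motion under \(\bP_G\). If \(\Psi\) is predictable and \(\int_0^T\|\Psi_t\|^2_{L_2(\mathcal V,H)}\,dt<\infty\) holds \(\bP\)-a.s., then \(\int\Psi\,dW=\int\Psi\,dB+\int\Psi u\,dt\) holds \(\bP_G\)-a.s.
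\end{lemma}

\begin{proof}
Let \(v\) be a finite sum of processes \(\zeta y\1_{(s,t]}\), where \(y\in\mathcal V\) and \(\zeta\) is bounded and \(\cG_s\)-measurable. Put \(\Lambda(v):=E_G[\int_0^T\langle v,dW\rangle]\) and \(\|v\|_G^2:=E_G[\int_0^T\|v_t\|_{\mathcal V}^2\,dt]\). The stochastic exponential of \(\int\langle v,dW\rangle\) has \(\bP\)-expectation one, so its \(\bP_G\)-expectation is at most \(1/\bP(G)\). By Jensen's inequality,
\[
\Lambda(v)-\tfrac12\|v\|_G^2\le\log(1/\bP(G)).
\]
Applying this to all real multiples of \(v\) gives \(\Lambda(v)^2\le2\log(1/\bP(G))\|v\|_G^2\). The Riesz representation theorem yields a predictable \(u\) with the stated bound and \(\Lambda(v)=E_G[\int_0^T\langle v_t,u_t\rangle\,dt]\) for all \(v\). This identity says that each \(\langle B,y\rangle\) is a continuous \(\bP_G\)-martingale. As \(\bP_G\ll\bP\), its quadratic variation is \(t\|y\|_{\mathcal V}^2\), and L\'evy's theorem applies. The last claim is clear for elementary \(\Psi\) of finite rank, and it extends by taking limits in probability.
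\end{proof}

Fix an \(n\)-particle control with solution \(X\), and set \(\mu:=\X_n(X)\) and \(\widehat\nu:=\frac1n\sum_k\delta_{X_0^k}\). Evaluation at time zero shows that \(\q_{N,p}(\nu)\le\e_N(\nu)\). Hence, by Lemma~\ref{lem: iid},
\begin{align}\label{eq: initial}
\|\w_p(\widehat\nu,\nu)\|_{L^p}\le C\Delta .
\end{align}
A \emph{partition} is a finite family \(\Pi\) of disjoint events of positive probability whose union has probability one. Given measures \((P_G)_{G\in\Pi}\), we write \(P_\Pi\) for the random measure that equals \(P_G\) on \(G\). The conditional means and the conditional fluctuation of \(\mu\) are
\[
\bar\mu_G:=\frac1n\sum_{k=1}^n\bP_G\circ(X^k)^{-1},\qquad\rho(\Pi):=\|\dd(\mu,\bar\mu_\Pi)\|_{L^p}.
\]

\begin{proposition}\label{prop: cond}
For every partition \(\Pi\) there are \(P_G\in\cA^0(\nu)\), \(G\in\Pi\), such that
\[
\|\dd(\bar\mu_\Pi,P_\Pi)\|_{L^p}\le\frac14\,\rho(\Pi)+C\Delta+C(1+\|\nu\|_r)\Big(\frac{\log|\Pi|}n\Big)^{\frac1p-\frac1r}.
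\]
\end{proposition}

\begin{proof}
\emph{Step 1: The tagged particle.} Fix \(G\in\Pi\). Lemma~\ref{lem: drift} with \(\mathcal V=U^n\) provides drifts \(u^1,\dots,u^n\) and \(\bP_G\)-Brownian motions \(B^1,\dots,B^n\). Extend \((\Sigma,\bP_G)\) by an independent uniform index \(\kk\in\{1,\dots,n\}\) and a further independent uniform variable. Add both to the initial \(\sigma\)-field, complete the filtration, and call the new measure \(\bQ_G\). Under \(\bQ_G\), the process \(B^\kk\) is a cylindrical Brownian motion, \(\xi^\kk\) is predictable, and \(X^\kk\) has law \(\bar\mu_G\). Moreover,
\begin{align}\label{eq: tagged}
X^\kk=SX_0^\kk+\cI(\xi^\kk,X^\kk,\mu,B^\kk)+Z,\qquad Z_t:=\int_0^tS_{t-s}\sigma(\xi^\kk_s,s,X^\kk,\mu_s)u_s^\kk\,ds .
\end{align}
The energy of the drift is shared among the \(n\) particles, so \(\mathfrak u:=(\int_0^T\|u_s^\kk\|_U^2\,ds)^{1/2}\) satisfies
\begin{align}\label{eq: energy}
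E^{\bQ_G}[\mathfrak u^2]\le\frac2n\log\frac1{\bP(G)}=:\eta_G .
\end{align}

\emph{Step 2: Comparison with a mean field solution.} The law of \(X_0^\kk\) is \(E_G[\widehat\nu]\). Using the additional uniform variable, choose \(Y_0\sim\nu\), measurable at time zero and optimally coupled with \(X_0^\kk\). By the convexity of \(\w_p^p\),
\[
E^{\bQ_G}\big[\|X_0^\kk-Y_0\|_H^p\big]\le E_G\big[\w_p(\widehat\nu,\nu)^p\big]=:\iota_G^p .
\]
Let \(Y\) solve \eqref{eq: MV} under \(\bQ_G\) with the data \((Y_0,\xi^\kk,B^\kk)\). Its law \(P_G\) belongs to \(\cA^0(\nu)\). Put \(D_G:=\|X^\kk-Y\|_{L^p(\bQ_G)}<\infty\) and \(\rho_G:=E_G[\dd(\mu,\bar\mu_G)^p]^{1/p}\). Then \(\dd(\bar\mu_G,P_G)\le D_G\), and so \(\|\dd(\mu,P_G)\|_{L^p(\bQ_G)}\le\rho_G+D_G\). By \eqref{eq: tagged} and \eqref{eq: contraction},
\[
D_G\le C\iota_G+\tfrac16(2D_G+\rho_G)+\|Z\|_{L^p(\bQ_G)} .
\]
Rearranging gives
\begin{align}\label{eq: cell}
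\dd(\bar\mu_G,P_G)\le\tfrac14\rho_G+C\iota_G+\tfrac32\|Z\|_{L^p(\bQ_G)} .
\end{align}

\emph{Step 3: The remainder.} Let \(\Phi:=\ell_T(X^\kk,\mu)\). The operator norm bound on \(\sigma\) gives \(\|Z\|_*\le C\Phi\mathfrak u\). Distinguishing the cases \(\mathfrak u\le1\) and \(\mathfrak u>1\), we get
\[
\|Z\|_*\le(C\Phi+\|Z\|_*)(1\wedge\mathfrak u).
\]
Solving \eqref{eq: tagged} for \(Z\) and using \eqref{eq: growth} under \(\bQ_G\) shows that \(\|Z\|_{L^r(\bQ_G)}\le C\|\Phi\|_{L^r(\bQ_G)}\). Since \(pr/(r-p)\ge2\), we also have \((1\wedge\mathfrak u)^{pr/(r-p)}\le\mathfrak u^2\). Thus, by H\"older's inequality and \eqref{eq: energy},
\[
\|Z\|^p_{L^p(\bQ_G)}\le C\,E^{\bQ_G}[\Phi^r]^{p/r}\,\eta_G^{1-p/r}.
\]

\emph{Step 4: Summation over the cells.} Lemma~\ref{lem: basic}~(i) and the bound \(\log|\Pi|\) on the entropy of \(\Pi\) give
\[
\sum_G\bP(G)E^{\bQ_G}[\Phi^r]\le C(1+\|\nu\|_r)^r,\qquad\sum_G\bP(G)\eta_G\le\frac{2\log|\Pi|}n .
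\]
Another application of H\"older's inequality yields
\[
\sum_G\bP(G)\|Z\|^p_{L^p(\bQ_G)}\le C(1+\|\nu\|_r)^p\Big(\frac{\log|\Pi|}n\Big)^{1-p/r}.
\]
Finally, \(\sum_G\bP(G)\rho_G^p=\rho(\Pi)^p\), and \(\sum_G\bP(G)\iota_G^p\le C\Delta^p\) by \eqref{eq: initial}. The claim follows from \eqref{eq: cell} and Minkowski's inequality.
\end{proof}

\subsection{Refining a Partition}

\begin{lemma}\label{lem: refine}
Let \(\Pi\) be a partition and let \(P_G\in\cA^0(\nu)\), \(G\in\Pi\). There is a partition \(\Pi'\) with
\[
|\Pi'|\le(6n/N)^N|\Pi|,\qquad\rho(\Pi')\le2\Delta+2\|\dd(\bar\mu_\Pi,P_\Pi)\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Fix \(G\in\Pi\). As \(\Delta>\e_N(\nu)\), there is a set \(\Gamma_G\subset\Omega\) of at most \(N\) points such that \(\tau_G(\omega):=\min_{z\in\Gamma_G}\|\omega-z\|_*\) satisfies \(\|\tau_G\|_{L^p(P_G)}\le\Delta\). Since \(\tau_G\) is \(1\)-Lipschitz,
\begin{align}\label{eq: tau}
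\|\tau_G\|_{L^p(\bar\mu_G)}\le\Delta+\dd(\bar\mu_G,P_G).
\end{align}
Let \(\pi_G\colon\Omega\to\Gamma_G\) be a Borel nearest point map for \(\|\cdot\|_*\). The random measure \(\mu\circ\pi_G^{-1}\) takes at most \(\binom{n+N}N\le(6n/N)^N\) values. Split each \(G\) according to this value and discard null sets. This defines \(\Pi'\).

On a cell \(G'\subset G\) of \(\Pi'\), the measure \(\mu\circ\pi_G^{-1}\) is constant, so it equals its mean \(\bar\mu_{G'}\circ\pi_G^{-1}\). Passing through this common image, we find that, on \(G'\),
\[
\dd(\mu,\bar\mu_{G'})\le\|\tau_G\|_{L^p(\mu)}+\|\tau_G\|_{L^p(\bar\mu_{G'})}.
\]
The two terms have the same \(p\)-th moment on \(G\), namely
\[
E\Big[\1_G\int\tau_G^p\,d\mu\Big]=\sum_{G'\subset G}\bP(G')\int\tau_G^p\,d\bar\mu_{G'}=\bP(G)\int\tau_G^p\,d\bar\mu_G .
\]
We conclude with \eqref{eq: tau} and Minkowski's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{theo: main} (i)}\label{sec: pf i}
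Every \(Q\in\cU^n(\nu)\) is carried by measures with at most \(n\) support points. Hence, \(\hw_p(Q,\delta_P)\ge\q_{n,p}(P)\) for all \(P\in\cA^0(\nu)\). This proves \(\e_n(\nu)\le\h_n(\nu)\), in fact for all \(\nu\in\cP^p(H)\).

For the upper bound, by Lemma~\ref{lem: easy}, it remains to approximate the law of \(\mu=\X_n(X)\) for a given \(n\)-particle control. Let \(x:=N/n\) and \(J:=\lceil\log_2(1/x)\rceil\). Start with \(\Pi_0:=\{\Sigma\}\). Given \(\Pi_j\), take the measures from Proposition~\ref{prop: cond}, and let \(\Pi_{j+1}\) be the partition from Lemma~\ref{lem: refine}. As \(\theta<1/p-1/r\), for all \(j\le J\),
\[
\Big(\frac{\log|\Pi_j|}n\Big)^{\frac1p-\frac1r}\le\big(Jx\log(6/x)\big)^{\frac1p-\frac1r}\le Cx^\theta .
\]
Consequently, with constants independent of \(j\le J\),
\[
\|\dd(\bar\mu_{\Pi_j},P_{\Pi_j})\|_{L^p}\le\tfrac14\rho(\Pi_j)+C\Delta,\qquad\rho(\Pi_{j+1})\le\tfrac12\rho(\Pi_j)+C\Delta .
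\]
Lemma~\ref{lem: basic}~(i) gives \(\rho(\Pi_0)\le C(1+\|\nu\|_r)\). Since \(2^{-J}\le x\le x^\theta\), it follows that \(\rho(\Pi_J)\le C\Delta\), and therefore
\[
\|\w_p(\mu,P_{\Pi_J})\|_{L^p}\le e^{\beta T}\big(\tfrac54\rho(\Pi_J)+C\Delta\big)\le C\Delta .
\]
The random measure \(P_{\Pi_J}\) takes finitely many values in \(\cA^0(\nu)\), so its law belongs to \(\cU^0(\nu)\). \qed

\begin{remark}
Part (i) also holds when the particles start from deterministic points \(x^1,\dots,x^n\) and \(\nu=\frac1n\sum_k\delta_{x^k}\), as in \cite{LT}. Then \(\widehat\nu=\nu\). The only change is in Lemma~\ref{lem: easy}, where the \(k\)-th copy is conditioned on the time zero event \(\{Y_0=x^k\}\).
\end{remark}

\subsection{Proof of Theorem \ref{theo: main} (ii)}
The first inequality follows from Corollary~\ref{coro: noisy}. Apply part (i) with \(\theta=1/(2p)\) and \(N=\lceil n/(\log n)^p\rceil\le n\). Then
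\[
(N/n)^\theta\le C(\log n)^{-1/2}\le C\e_n(\nu)\le C\e_N(\nu),
\]
which gives the last inequality. \qed

\subsection{Proof of Theorem \ref{theo: main} (iii)}
The Lipschitz property is Lemma~\ref{lem: basic}~(ii), and the implication from left to right follows from \(\e_n\le\h_n\). Conversely, let \(\nu\in K\) and let \(\nu'\) have finite support. We apply part (i) to \(\nu'\) and use Lemma~\ref{lem: basic}~(ii) twice. For every \(N\),
\[
\limsup_{n\to\infty}\h_n(\nu)\le C\w_p(\nu,\nu')+C\e_N(\nu')\le C\w_p(\nu,\nu')+C\e_N(\nu),
\]
where \(C\) does not depend on \(\nu'\). Letting \(\nu'\to\nu\) and \(N\to\infty\) gives \(\h_n(\nu)\to0\). The functions \(\h_n\) are uniformly Lipschitz, so the convergence is uniform on \(K\). \qed

\subsection{Proof of Theorem \ref{theo: main} (iv)}
The sets are nonempty by Lemma~\ref{lem: basic}~(i). We first show that \(\cA^0(\nu)\) is totally bounded, by applying the factorization approach to tightness \cite{GG} to the Picard iterates. By Lemma~\ref{lem: basic}~(ii), we may assume that \(\nu\) has finite support. For each control, let
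\[
X^{(0)}:=0,\qquad X^{(j+1)}:=SX_0+\cI(\xi,X^{(j)},\Law(X^{(j)}),W).
\]
Let \(\cK_j\) be the set of laws of \(X^{(j)}\), as the control varies. By \eqref{eq: growth}, each \(\cK_j\) has bounded moments of every order. As \(\|X-X^{(j)}\|_{L^p}\le C3^{-j}\), it suffices to show that each \(\cK_j\) is totally bounded in \(\cP^p(\Omega)\). This is clear for \(j=0\). Suppose that it holds for \(j\), and write \(X^{(j+1)}=SX_0+RV\) as in \eqref{eq: fact}.

\smallskip
\emph{Step 1: The tails.} With \(g_d\) from Condition~\ref{cond: tail}, define
\[
\mathfrak g_d(\mu):=\Big(\int_\Omega\int_0^T\Big(\int_0^t(t-s)^{-2\alpha}g_d(t-s,s,\omega,\mu_s)^2\,ds\Big)^{p/2}dt\,\mu(d\omega)\Big)^{1/p}.
\]
Here, \(g_d\) is universally measurable, being the supremum of a Borel function over a Polish space. By the inequalities of Burkholder and Cauchy--Schwarz,
\[
\|R(\Id-\sP_d)V\|_{L^p}\le C\,\mathfrak g_d(\Law(X^{(j)})).
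\]
By Condition~\ref{cond: Lip}, the function \(g_d(u,s,\cdot,\cdot)\) has linear growth and is Lipschitz, with constants \(C(1+\varkappa(u))\) that do not depend on \(d\). Thus, \(\mathfrak g_d\to0\) pointwise, by \eqref{eq: kappa} and dominated convergence. Minkowski's inequality under an optimal coupling gives \(|\mathfrak g_d(\mu)-\mathfrak g_d(\mu')|\le C\w_p(\mu,\mu')\). Hence, \(\mathfrak g_d\to0\) uniformly on \(\cK_j\).

\smallskip
\emph{Step 2: The finite rank part.} The map \(v\mapsto R\sP_dv\) is a constant multiple of the convolution with the kernel \(u^{\alpha-1}S_u\sP_d\). The function \(u\mapsto S_u\sP_d\) is norm continuous with values of finite rank, and \(\alpha>1/p\). Therefore, in \(L^{p/(p-1)}([0,T];L(H,H))\), the kernel is a limit of finite sums of smooth scalar functions times finite rank operators. For such kernels, convolution is a compact operator from \(L^p([0,T];H)\) to \(\Omega\), by the Arzel\`a--Ascoli theorem. Hence, so is \(R\sP_d\).

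The norm of \(V\) in \(L^p([0,T];H)\) has moments of every order, uniformly in the control. It follows that the laws of \(SX_0+R\sP_dV\) are tight with bounded moments of order \(2p\). Thus, they form a totally bounded subset of \(\cP^p(\Omega)\). Together with Step~1, this shows that \(\cK_{j+1}\) is totally bounded.

\smallskip
\emph{Step 3: Conclusion.} As \(\cP^p(\Omega)\) is complete, \(\overline{\cA^0(\nu)}\) is compact, and so is \(\cU^0(\nu)\). For fixed \(n\), the system \eqref{eq: particles} is an equation of type \eqref{eq: MV} on \(H^n\), with action space \(F^n\) and no dependence on the law. It satisfies Conditions~\ref{cond: Lip} and \ref{cond: tail}, with \(\mathsf L\) and \(\varkappa\) multiplied by an \(n\)-dependent factor. Hence, \(\cA^n(\nu)\) and its continuous image \(\cU^n(\nu)\) are relatively compact. Finally, the \(1\)-Lipschitz functions \(\q_{N,p}\) tend to zero uniformly on \(\overline{\cA^0(\nu)}\). This means that \(\e_N(\nu)\to0\), and part (iii) completes the proof. \qed

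\appendix
\section{Quantization estimates for SPDEs}

Let \(X\) be a controlled solution to \eqref{eq: MV} with law \(P\). We write \(b_s\) and \(\sigma_s\) for the coefficients along \(X\), and \(\Phi_s:=\ell_s(X,P)\). The process \(\Phi\) is continuous, adapted and nondecreasing, with \(\Phi_T\in L^p\). From Section~\ref{sec: pf} we use only Lemma~\ref{lem: basic}~(i). The Euclidean norm is denoted by \(|\cdot|\).

\begin{proposition}\label{prop: lower}
Given \(X\) and \(c_0,C_0>0\), there are \(c>0\) and \(m_0\in\bN\) with the following property. Let \(m\ge m_0\), \(d\in\bN\) and \(t_i:=iT/m\), and let \(Y\colon\bR^d\to H\) be linear. For \(s\in(t_{i-1},t_i]\), set \(\Psi_s:=Y^*S_{t_i-s}\sigma_s\) and \(\psi_s:=Y^*S_{t_i-s}b_s\). If
\begin{align}\label{eq: lower hyp}
\|\Psi_s\|_{L(U,\bR^d)}+d^{-1/2}|\psi_s|\le C_0\Phi_s,\qquad E\Big[\int_0^T\|\Psi_s\|^2_{L_2(U,\bR^d)}\,ds\Big]\ge c_0d,
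\end{align}
then \(\q_{N,1}(P)\ge c\,\|Y\|^{-1}\sqrt{d/m}\) whenever \(\log(2N)\le c\,md\).
\end{proposition}

\begin{proof}
The linear map
\[
\Theta\colon\Omega\to\bR^{md},\qquad\Theta\omega:=\big(Y^*(\omega(t_i)-S_{T/m}\omega(t_{i-1}))\big)_{i\le m},
\]
has norm at most \(C\|Y\|\sqrt m\). The mild formulation gives \(\Theta X=M+D\), where
\[
M:=\Big(\int_{t_{i-1}}^{t_i}\Psi_s\,dW_s\Big)_{i\le m},\qquad|D|\le C_0T\,\Phi_T\sqrt{d/m}.
\]
We have \(E[|M|^2]\ge c_0d\). Each of the \(md\) coordinates of \(M\) has \(L^p\)-norm at most \(Cm^{-1/2}\), so \(E[|M|^p]^{2/p}\le Cd\) by Minkowski's inequality. As \(p>2\), interpolation yields \(E[|M|]\ge4c_1\sqrt d\), with \(c_1>0\) independent of \(m\), \(d\) and \(Y\). Choose \(m_0\) such that \(E[|D|]\le c_1\sqrt d\) for \(m\ge m_0\).

Split \(M=M'+M''\) according to the integrands \(\Psi\1_{\{\Phi\le\Lambda\}}\) and \(\Psi\1_{\{\Phi>\Lambda\}}\). Since
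\[
E[|M''|^2]\le C_0^2Td\,E\big[\Phi_T^2\1_{\{\Phi_T>\Lambda\}}\big],
\]
we can fix \(\Lambda\), independently of \(m\), \(d\) and \(Y\), such that \(E[|M''|]\le c_1\sqrt d\).

Given \(\omega_1,\dots,\omega_N\in\Omega\), take unit vectors \(z_j\) with \(\Theta\omega_j\in\bR z_j\). Each \(\langle M',z_j\rangle\) is the terminal value of a continuous martingale that starts at zero and has quadratic variation at most \(C_0^2\Lambda^2T/m\). The maximal inequality for sub-Gaussian variables gives
\[
E\Big[\max_{j\le N}|\langle M',z_j\rangle|\Big]\le C_0\Lambda\sqrt{2T\log(2N)/m}\le c_1\sqrt d,
\]
provided that \(\log(2N)\le c\,md\) with \(c\) small. The distance from \(M\) to the line \(\bR z_j\) is at least \(|M|-|\langle M,z_j\rangle|\). Therefore,
\[
E\Big[\min_{j\le N}|\Theta(X-\omega_j)|\Big]\ge E\Big[|M|-|D|-|M''|-\max_{j\le N}|\langle M',z_j\rangle|\Big]\ge c_1\sqrt d .
\]
Dividing by the norm of \(\Theta\) finishes the proof.
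\end{proof}

\begin{corollary}\label{coro: noisy}
If \(\sigma_s\) does not vanish \((ds\otimes\bP)\)-almost everywhere, then \(\q_{N,1}(P)\ge c(\log N)^{-1/2}\) for all \(N\ge2\).
\end{corollary}

\begin{proof}
As \(H\) is separable, there is a unit vector \(y\) with \(E[\int_0^T\|\sigma_s^*y\|_U^2\,ds]>0\). Let \(d=1\) and \(Y1:=y\). The adjoint semigroup is strongly continuous, so \eqref{eq: lower hyp} holds for all large \(m\) with fixed constants. Take \(m\) to be a sufficiently large multiple of \(\lceil\log(2N)\rceil\).
\end{proof}

For the upper bound, we expand the solution in time and space and distribute the points over the scales. This is a standard device in functional quantization, see \cite{LP}. In finite dimensions the resulting bound is due to He and Yuan \cite{HY}, who use a different proof and fewer moments. We start with a version for random vectors of the entropy estimate for \(\ell_r^D\hookrightarrow\ell_\infty^D\), cf.\ \cite{Schuett}.

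\begin{lemma}\label{lem: vector}
Let \(r\ge2p\) and \(\varphi(x):=\min\{x,x^{2/r}\}\). Let \(\zeta\) be a random vector in \(\bR^D\) with \(E[|\zeta_i|^r]\le1\) for all \(i\). For every \(B>0\), there is a set \(\Gamma\subset\bR^D\) with \(0\in\Gamma\), \(|\Gamma|\le e^{4B}\) and
\[
E\Big[\min_{z\in\Gamma}\|\zeta-z\|_\infty^p\Big]^{1/p}\le4\varphi(D/B).
\]
\end{lemma}

\begin{proof}
Put \(h:=\varphi(D/B)\), \(y:=\min\{1,B/D\}\) and \(\mathcal Z:=\{z\in\mathbb Z^D\colon\sum_i|z_i|\le By\}\). With \(x:=y/3\),
\[
|\mathcal Z|\le x^{-By}\sum_{z\in\mathbb Z^D}x^{\sum_i|z_i|}=x^{-By}\Big(\frac{1+x}{1-x}\Big)^D\le\exp\big(By\log(3/y)+yD\big)\le e^{3B}.
\]
Let \(\Gamma:=\{khz\colon z\in\mathcal Z,\ k\in\bN,\ k\le e^B\}\), and set \(\varrho:=1\vee(D^{-1}\sum_i|\zeta_i|^r)^{1/r}\). Round the coordinates of \(\zeta/(\lceil\varrho\rceil h)\) towards zero to get an integer vector \(z\). Then \(\sum_i|z_i|\le D/h\), and also \(\sum_i|z_i|\le\sum_i|z_i|^r\le D/h^r\). The first bound equals \(By\) if \(B\ge D\), and the second does if \(B\le D\). Hence, \(z\in\mathcal Z\).

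If \(\lceil\varrho\rceil\le e^B\), the point \(\lceil\varrho\rceil hz\in\Gamma\) is within \(2\varrho h\) of \(\zeta\). Otherwise \(2\varrho>e^B\), and the point \(0\) has the error
\[
\|\zeta\|_\infty\le D^{1/r}\varrho\le2\varrho^2D^{1/r}e^{-B}\le2\varrho^2h .
\]
In both cases the error is at most \(2\varrho^2h\). As \(E[\varrho^r]\le2\) and \(r\ge2p\), the claim follows.
\end{proof}

\begin{proposition}\label{prop: upper}
Assume Condition~\ref{cond: poly} and \(\nu\in\cP^r(H)\) with \(r=\max\{2p,4/\chi\}\). Then, uniformly over all controls,
\[
\q_{N,p}(\Law(X-SX_0))\le C(\log N)^{-\chi},\qquad N\ge2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Decomposition.} Let \(Z:=X-SX_0\). Its coordinates are
\[
Z^k_t:=\langle Z_t,e_k\rangle_H=\int_0^te^{-\lambda_k(t-u)}\big(\langle b_u,e_k\rangle_H\,du+\langle\sigma_u^*e_k,dW_u\rangle_U\big).
\]
For \(s<t\), the function \(u\mapsto e^{-\lambda_k(t-u)}\1_{\{u\le t\}}-e^{-\lambda_k(s-u)}\1_{\{u\le s\}}\) has squared \(L^2([0,T])\)-norm at most \(2\min\{t-s,1/\lambda_k\}\). By Burkholder's inequality and Lemma~\ref{lem: basic}~(i),
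\begin{align}\label{eq: incr}
\|Z_t^k-Z_s^k\|_{L^r}\le Ck^{-\gamma}\min\{t-s,k^{-a}\}^{1/2}.
\end{align}
For \(j\ge0\), let \(\mathsf I_j\) denote piecewise linear interpolation on the grid of mesh \(T2^{-j}\), and let \(\mathsf I_{-1}:=0\). With the dual Riesz basis \((e_k^*)\), set
\[
Z^{j,l}:=\sum_{2^l\le k<2^{l+1}}\big((\mathsf I_j-\mathsf I_{j-1})Z^k\big)e_k^*,\qquad j,l\ge0,
\]
where missing indices contribute zero. The path \(Z^{j,l}\) is a linear function of the \(2^{j+l}\) values of its coordinates at the nonzero grid points of level \(j\). This function has norm at most \(C2^{l/2}\) from \(\ell_\infty\) to \(\Omega\). Each of the values is zero, an increment of length \(T2^{-j}\), or half the difference of two such increments. By \eqref{eq: incr}, its \(L^r\)-norm is at most \(C2^{-\gamma l-\max\{j,al\}/2}\).

Thus, for any \(B_{jl}>0\), Lemma~\ref{lem: vector} provides a set \(\Gamma_{jl}\subset\Omega\) with \(0\in\Gamma_{jl}\) and \(|\Gamma_{jl}|\le e^{4B_{jl}}\) that approximates \(Z^{j,l}\) with \(L^p\)-error at most
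\begin{align}\label{eq: block}
C\,w_{jl}\,\varphi(2^{j+l}/B_{jl}),\qquad w_{jl}:=2^{(1/2-\gamma)l-\max\{j,al\}/2}.
\end{align}

\emph{Step 2: The weights.} We claim that
\[
w_{jl}\le2^{-\chi(j+l)-\varepsilon\delta_{jl}}
\]
for some \(\varepsilon>0\), where \(\delta_{jl}:=l\) if \(\gamma>1\) and \(\delta_{jl}:=|j-al|\) if \(\gamma<1\). In the first case, take \(\varepsilon=\gamma-1\). In the second case,
\[
\log_2w_{jl}+\chi(j+l)=\chi(j-al)-\tfrac12(j-al)^+,
\]
so \(\varepsilon=\min\{\chi,\frac12-\chi\}\) works. In both cases, for each \(\varepsilon'>0\),
\begin{align}\label{eq: diag}
\sup_{i\ge0}\sum_{j+l=i}2^{-\varepsilon'\delta_{jl}}<\infty .
\end{align}

\emph{Step 3: Allocation.} Fix \(i_0\in\bN\), let \(\varepsilon':=\min\{\varepsilon/2,\chi/4\}\), and choose
\[
B_{jl}:=2^{\,i_0-\varepsilon'(|j+l-i_0|+\delta_{jl})}.
\]
By \eqref{eq: diag}, \(\sum_{j,l}B_{jl}\le C2^{i_0}\). Hence, all but finitely many \(\Gamma_{jl}\) equal \(\{0\}\), and their Minkowski sum \(\Gamma\) satisfies \(\log|\Gamma|\le C2^{i_0}\).

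We have \(\varphi(tx)\le t\varphi(x)\) for \(t\ge1\). Since \(2/r\le\chi/2\) and \(\chi\le\frac12\), also \(2^{-\chi i}\varphi(2^i)\le2^{-\chi|i|/2}\) for all \(i\in\mathbb Z\). Therefore, the error \eqref{eq: block} is at most
\[
C\,2^{-\chi i_0}\,2^{-\chi|j+l-i_0|/4}\,2^{-\varepsilon\delta_{jl}/2}.
\]
By \eqref{eq: diag}, these errors sum to at most \(C2^{-\chi i_0}\). In particular, \(\sum_{j,l}Z^{j,l}\) converges absolutely in \(L^p\) as a series in \(\Omega\). Testing with the \(e_k\) shows that its sum is \(Z\). Thus, \(\Gamma\) approximates \(Z\) with \(L^p\)-error at most \(C2^{-\chi i_0}\). For large \(N\), take the largest \(i_0\) with \(C2^{i_0}\le\log N\). For the remaining \(N\), take \(\Gamma=\{0\}\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Austin} T.~Austin. The structure of low-complexity Gibbs measures on product spaces. \emph{Ann. Probab.} 47 (2019).

\bibitem{Boed} M.~T.~Boedihardjo. Optimality of empirical measures as quantizers. arXiv:2508.02615, 2025.

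\bibitem{BLG} E.~Boissard and T.~Le~Gouic. On the mean speed of convergence of empirical and occupation measures in Wasserstein distance. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014).

\bibitem{CDJS} P.~Cardaliaguet, S.~Daudin, J.~Jackson and P.~E.~Souganidis. An algebraic convergence rate for the optimal control of McKean--Vlasov dynamics. \emph{SIAM J. Control Optim.} 61 (2023).

\bibitem{CDJM} A.~Cecchin, S.~Daudin, J.~Jackson and M.~Martini. Quantitative convergence for mean field control with common noise and degenerate idiosyncratic noise. arXiv:2409.14053, 2024.

\bibitem{Criens} D.~Criens. A limit theory for controlled McKean--Vlasov SPDEs. arXiv:2310.00928, 2023.

\bibitem{CR} D.~Criens and M.~Ritter. Set-valued propagation of chaos for controlled path-dependent McKean--Vlasov SPDEs. arXiv preprint, first version December 2023.

\bibitem{Csiszar} I.~Csisz\'ar. Sanov property, generalized \(I\)-projection and a conditional limit theorem. \emph{Ann. Probab.} 12 (1984).

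\bibitem{DZ} G.~Da~Prato and J.~Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}. 2nd ed., Cambridge University Press, 2014.

\bibitem{DDJ} S.~Daudin, F.~Delarue and J.~Jackson. On the optimal rate for the convergence problem in mean field control. \emph{J. Funct. Anal.} 287 (2024).

\bibitem{FGSW} F.~de~Feo, F.~Gozzi, A.~\'Swi\c{e}ch and L.~Wessels. Stochastic optimal control of interacting particle systems in Hilbert spaces and applications. arXiv:2511.21646, 2025.

\bibitem{DGW} H.~Djellout, A.~Guillin and L.~Wu. Transportation cost-information inequalities and applications to random dynamical systems and diffusions. \emph{Ann. Probab.} 32 (2004).

\bibitem{DPT} M.~F.~Djete, D.~Possama\"i and X.~Tan. McKean--Vlasov optimal control: limit theory and equivalence between different formulations. \emph{Math. Oper. Res.} 47 (2022).

\bibitem{Eldan} R.~Eldan. Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. \emph{Geom. Funct. Anal.} 28 (2018).

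\bibitem{Follmer} H.~F\"ollmer. Time reversal on Wiener space. In \emph{Stochastic Processes -- Mathematics and Physics}, Lecture Notes in Math. 1158, Springer, 1986.

\bibitem{GG} D.~G\c{a}tarek and B.~Go{\l}dys. On weak solutions of stochastic equations in Hilbert spaces. \emph{Stochastics Stochastics Rep.} 46 (1994).

\bibitem{HY} X.~He and F.~Yuan. Sharp functional quantization and empirical Wasserstein rates for It\^o processes. arXiv:2608.07879, 2026.

\bibitem{Lacker} D.~Lacker. Limit theory for controlled McKean--Vlasov dynamics. \emph{SIAM J. Control Optim.} 55 (2017).

\bibitem{LT} M.~Lauri\`ere and M.~Talbi. Convergence rates for path-dependent mean field control: from discrete to continuous time. arXiv:2612.27279, 2026.

\bibitem{Leonard} C.~L\'eonard. Girsanov theory under a finite entropy condition. In \emph{S\'eminaire de Probabilit\'es XLIV}, Springer, 2012.

\bibitem{LP} H.~Luschgy and G.~Pag\`es. Functional quantization rate and mean regularity of processes with an application to L\'evy processes. \emph{Ann. Appl. Probab.} 18 (2008).

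\bibitem{Munoz} S.~Munoz. The optimal rate of convergence in mean field control via recoupled shadow flows. arXiv:2607.11062, 2026.

\bibitem{Schuett} C.~Sch\"utt. Entropy numbers of diagonal operators between symmetric Banach spaces. \emph{J. Approx. Theory} 40 (1984).

\bibitem{Sznitman} A.-S.~Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991.

\end{thebibliography}

\end{document}
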